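\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\operatorname{v.p.}}

\title[A short proof of the Berezin--Bufetov bound]{A Short Proof of the Berezin--Bufetov Bound for Linear Statistics of Gaussian, Laguerre, and Jacobi Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berezin and Bufetov proved, by Riemann--Hilbert analysis, that linear statistics approach the normal law in the Kolmogorov--Smirnov metric at the rate $O(n^{-1/5})$ for the Gaussian and Laguerre unitary ensembles and $O(n^{-1/3})$ for the Jacobi one. We give a short proof that treats the three ensembles together and yields $O(1/n)$ in total variation. The main lemma is an approximate Stein identity. It comes from a single integration by parts formula and requires no prior information about the eigenvalues.
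\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Berezin and Bufetov \cite[Theorem~1.1]{BB} on the speed of normal approximation for linear statistics of the Gaussian (GUE), Laguerre (LUE), and Jacobi (JUE) unitary ensembles. The argument also improves the rate and weakens the hypotheses.

We keep the normalization of \cite{BB}. The eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ of the random matrix $M$ have the law $\Pn$ on $\I^n$ with density
\begin{equation}\label{density}
p(\lambda)=\frac1{Z_n}\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_{j}e^{-Q_n(\lambda_j)},\qquad Q_n=nV-\omega,
\end{equation}
and $\E$ is the corresponding expectation. The table lists $\I$, $V$, $\omega$, and the equilibrium measure $\varkappa$, a probability measure on $[-1,1]$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 & \I & V(x) & \omega(x) & \varkappa(dx)/dx\\ \hline
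\text{GUE} & \R & 2x^2 & 0 & \frac2\pi\sqrt{1-x^2}\\
\text{LUE} & [-1,\infty) & 2(1+x) & \alpha\log(1+x) & \frac1\pi\sqrt{\frac{1-x}{1+x}}\\
\text{JUE} & [-1,1] & 0 & \alpha\log(1+x)+\beta\log(1-x) & \frac1{\pi\sqrt{1-x^2}}
\end{array}
\]
Here $\alpha,\beta>-1$. We put $\alpha=\beta=0$ for GUE and $\beta=0$ for LUE.

Let $\sigma(dx)=dx/(\pi\sqrt{1-x^2})$ be the arcsine law on $[-1,1]$. Write $\varkappa[f]$ and $\sigma[f]$ for the integrals of $f$, and set
\begin{align}
\mu[f]&=\frac\alpha2\bigl(\sigma[f]-f(-1)\bigr)+\frac\beta2\bigl(\sigma[f]-f(1)\bigr),\label{mu}\\
K[f]&=\frac1{2\pi^2}\int_{-1}^1\frac{f(x)}{\sqrt{1-x^2}}\;\vp\!\int_{-1}^1\frac{f'(y)\sqrt{1-y^2}}{x-y}\,dy\,dx.\label{K}
\end{align}
Since $\operatorname{Tr}f(M)=\sum_jf(\lambda_j)$, the statistic of \cite{BB} is $S_{f,n}$ below:
\begin{equation}\label{S}
\nu[f]=\sum_jf(\lambda_j)-n\varkappa[f],\qquad X_f=\nu[f]-\mu[f],\qquad S_{f,n}=\frac{X_f}{\sqrt{K[f]}}.
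\end{equation}
Its definition presupposes $K[f]>0$. Let $F_{f,n}$ be its distribution function, and let $\mathcal N$ be the standard normal law, with distribution function $F_{\mathcal N}$.

\begin{theorem}\label{thm}
Let $f\colon\I\to\R$ be a Borel function that coincides on $\I\cap[-1-\delta,1+\delta]$, for some $\delta>0$, with a function of class $C^{10}(\R)$. Assume $K[f]>0$. Then, for each of the three ensembles, there is a constant $C$ such that
\begin{equation}\label{tv}
\bigl|\Pn\{S_{f,n}\in B\}-\mathcal N(B)\bigr|\le \frac Cn
\end{equation}
for all $n\ge1$ and all Borel sets $B\subset\R$. In particular,
\begin{equation}\label{ks}
\sup_{n,x}\,n\,|F_{f,n}(x)-F_{\mathcal N}(x)|<+\infty.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{BB} is \eqref{ks} with the factor $n$ replaced by $n^{1/5}$ for GUE and LUE, and by $n^{1/3}$ for JUE. There $f$ is locally H\"older, analytic in a neighborhood of $[-1,1]$, and subject to a growth condition. Such an $f$ meets our hypotheses, so that theorem follows in full. Moreover, all our constants depend on $\alpha,\beta$ only through an upper bound for $|\alpha|+|\beta|$. This covers the uniformity in the parameters noted in \cite{BB}.
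\end{remark}

\begin{remark}
For GUE and LUE the order $1/n$ in \eqref{ks} cannot be improved. Take $f(x)=x^2$ and $m=n^2/2$ for GUE, or $f(x)=x$ and $m=n(n+\alpha)$ for LUE. By the homogeneity of \eqref{density}, the variable $n\sum_jV(\lambda_j)$ has the gamma law of shape $m$, and $S_{f,n}\le0$ exactly when this variable is at most $m$. Hence $F_{f,n}(0)-\frac12\sim1/(3\sqrt{2\pi m})$; see \cite[\S8.11]{DLMF}. The GUE example appears in \cite{LLW} for another metric.
\end{remark}

The central limit theorem for such statistics goes back to Johansson \cite{Joh}. Lambert, Ledoux, and Webb \cite{LLW} obtained Wasserstein rates for one-cut $\beta$-ensembles on the real line by Stein's method. The closest result to ours is due to Angst, Herry, Malicet, and Poly \cite{AHMP}. They proved the rate $1/n$ in total variation for those ensembles and for test functions of class $C^{14}$. Their setting includes GUE but has no hard edges, so it excludes LUE and JUE. Grzybowski and Meckes \cite{GM} gave a short proof of the rate $1/n$ in the Wasserstein metric for polynomial statistics of the Gaussian ensembles, and they report applications of their method to further ensembles. Rates for Wigner and sample covariance matrices are studied in \cite{BH} and \cite{CHBH}. We have not found \eqref{tv} in the literature for LUE or JUE.

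Theorem~\ref{thm} rests on the following main lemma, in which $\|\cdot\|$ is the supremum norm.

\begin{lemma}\label{lem:stein}
For every real $f\in C_c^{10}(\R)$ there is a constant $C$ such that
\begin{equation}\label{stein}
\bigl|\E\bigl[X_f\,g(X_f)-K[f]\,g'(X_f)\bigr]\bigr|\le\frac Cn\bigl(\|g\|+\|g'\|\bigr)
\end{equation}
for all $n\ge1$ and all $g\in C^1(\R)$ with $g$ and $g'$ bounded.
\end{lemma}

To control the error in \eqref{stein} we need one estimate. For $z\in\C\setminus\R$ put
\[
r_z(x)=\frac1{z-x},\qquad \Delta(z)=\nu[r_z],\qquad \eta=|\im z|.
\]

\begin{lemma}\label{lem:res}
For every $L>0$ there is a constant $C$ such that $\E|\Delta(z)|^2\le C\eta^{-8}$ for all $n\ge1$ and all non-real $z$ with $|z|\le L$.
\end{lemma}

The main lemma also tells us where the eigenvalues lie.

\begin{corollary}\label{cor}
For every $\delta>0$ there is a constant $C$ such that $\Pn\{\max_j|\lambda_j|>1+\delta\}\le C/n$ for all $n\ge1$.
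\end{corollary}

\begin{proof}
Choose a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-1-\delta,1+\delta]$. Then $\varkappa[\chi]=1$ and $\mu[\chi]=0$, so $-X_\chi=\sum_j(1-\chi(\lambda_j))$. This sum dominates the indicator of the event in question. Apply \eqref{stein} with $f=\chi$ and $g=1$.
\end{proof}

\section{Outline of proof and discussion}

Everything is deduced from the loop equation \eqref{loop}, an integration by parts in \eqref{density} that involves a function $u$ of one variable and a multiplier $G(\lambda)$. For $u=r_z$ it features a quadratic polynomial $\Pi$ in the empirical Stieltjes transform (Section~\ref{sec:loop}). The choice $G=\overline\Pi$ gives $\E|\Pi|^2=O(n^{-2})$. One root of the polynomial is the Stieltjes transform of $\varkappa$, and the other lies in the opposite half-plane. This proves Lemma~\ref{lem:res} (Section~\ref{sec:res}). Next we write $f$ as a superposition of the functions $r_z$ and choose $G=g(X_f)$, which proves Lemma~\ref{lem:stein} (Section~\ref{sec:stein}). Stein's equation then gives the theorem (Section~\ref{sec:thm}).

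The individual devices are known. Combining the loop equation with Stein's equation is the strategy of \cite{LLW} and, in the form used here, of \cite{AHMP}. Testing the loop equation against $\overline\Pi$ is the lowest-order case of the method of Bourgade, Mody, and Pain \cite{BMP}, who credit the idea to Lee and Schnelli \cite{LS}. Dworaczek Guera, Lambert, and Peilen \cite{DLP} pass from a resolvent bound to Stein's method through the Helffer--Sj\"ostrand formula, as we do. Loop equations for the Laguerre and Jacobi weights are derived in \cite{FRW}. Excluding outliers by means of the expectation of a cutoff function, as in Corollary~\ref{cor}, is an idea of Haagerup and Thorbj{\o}rnsen \cite{HT}.

Our contribution is the observation that, for the classical weights, these devices form a closed argument with no external estimate. The proof in \cite{AHMP} uses the rigidity theorem of \cite{BEY}, the invertibility of the master operator, and a bootstrap. Here rigidity is replaced by Lemma~\ref{lem:res}, the inversion is a division by $\sqrt{z^2-1}$, and there is no bootstrap. We also need no orthogonal polynomials, concentration inequalities, or large deviation bounds. Hard edges require no separate analysis, because we integrate by parts along a vector field that vanishes there.

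Apart from elementary integrals, the proof quotes two textbook facts: the Cauchy--Pompeiu formula and the skew-symmetry of the Hilbert transform. The second serves only to recognize the variance in the form \eqref{K}. We do not recover the relative error estimate for characteristic functions proved in \cite{BB}, which our route does not need.

\section{Analysis of the loop equation}\label{sec:loop}

\subsection{Three polynomials}
Choose $a$ as in the table below, so that it vanishes at the finite endpoints of $\I$. Put $b=aV'/2$, $c=a\omega'$, and $\gamma=2b'-a''/2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & a(x) & b(x) & c(x) & \gamma\\ \hline
\text{GUE} & 1/2 & x & 0 & 2\\
\text{LUE} & 1+x & 1+x & \alpha & 2\\
\text{JUE} & 1-x^2 & 0 & \alpha(1-x)-\beta(1+x) & 1
\end{array}
\]
Note that $a''$, $b'$, $c'$ are constants. In all three cases, by inspection,
\begin{equation}\label{alg}
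b^2-\gamma a=x^2-1,\qquad \frac{bc}a-c'=\alpha+\beta,\qquad \varkappa(dx)=\frac{\sqrt{1-x^2}}{\pi a(x)}\,dx.
\end{equation}
Let $\rho(z)=\sqrt{z^2-1}$ be the branch on $\C\setminus[-1,1]$ with $\rho(z)\sim z$ at infinity. The familiar Stieltjes transforms of the arcsine, semicircle, and Marchenko--Pastur laws read
\begin{equation}\label{stieltjes}
\sigma[r_z]=\frac1{\rho(z)},\qquad s(z):=\varkappa[r_z]=\frac{b(z)-\rho(z)}{a(z)}.
\end{equation}
Explicitly, $s$ equals $2(z-\rho)$, $1-\rho/(1+z)$, and $1/\rho$ for GUE, LUE, and JUE, respectively.

\subsection{Integration by parts}
For $v\in C^1(\R)$ let $Dv(x,y)=(v(x)-v(y))/(x-y)$, with $Dv(x,x)=v'(x)$. Define
\begin{equation}\label{A}
A[u]=\sum_{j,k=1}^nD(au)(\lambda_j,\lambda_k)-\sum_{j=1}^n\bigl(2nb(\lambda_j)-c(\lambda_j)\bigr)u(\lambda_j).
\end{equation}
If $u\in C^1(\R)$ and $G\in C^1(\R^n)$ are complex-valued and bounded together with their first derivatives, then
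\begin{equation}\label{loop}
\E\bigl[A[u]\,G\bigr]=-\E\Bigl[\sum_ja(\lambda_j)u(\lambda_j)\,\partial_jG\Bigr].
\end{equation}

To see this, put $v=au$ and regard $v(\lambda_j)G(\lambda)p(\lambda)$ as a function of $\lambda_j$. It tends to zero at both ends of $\I$: exponentially at an infinite end, and at least like $(1+\lambda_j)^{\alpha+1}$ or $(1-\lambda_j)^{\beta+1}$ at a finite one. Since $aQ_n'=2nb-c$ is a polynomial, its derivative is bounded by a polynomial in $\lambda$ times $\prod_ke^{-Q_n(\lambda_k)}$, and so is integrable. Therefore $\int_{\I^n}\partial_j\bigl(v(\lambda_j)Gp\bigr)\,d\lambda=0$. Summing over $j$ gives \eqref{loop}, because
\[
\frac1p\sum_j\partial_j\bigl(v(\lambda_j)p\bigr)=\sum_jv'(\lambda_j)+\sum_{j\ne k}\frac{2v(\lambda_j)}{\lambda_j-\lambda_k}-\sum_jv(\lambda_j)Q_n'(\lambda_j)=A[u].
\]

\subsection{The case $u=r_z$}
Fix a non-real $z$, and let $W=\frac1n\sum_jr_z(\lambda_j)$, so that $\Delta=n(W-s)$. In the rest of this section and in the next one, $a,b,c,s,\rho,\Delta$ are evaluated at $z$ unless another argument is shown. Expanding the polynomials about $z$, we find
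\begin{gather*}
a(x)r_z(x)=a\,r_z(x)-a'(z)+\tfrac12a''\cdot(z-x),\\
b(x)r_z(x)=b\,r_z(x)-b',\qquad c(x)r_z(x)=c\,r_z(x)-c'.
\end{gather*}
Also $Dr_z(x,y)=r_z(x)r_z(y)$. Substitution into \eqref{A} gives
\begin{equation}\label{Ar}
A[r_z]=n^2\Pi+n(cW-c'),\qquad \Pi:=aW^2-2bW+\gamma.
\end{equation}
By \eqref{alg} and \eqref{stieltjes} we have $as^2-2bs+\gamma=0$. Hence $\Pi$ factors:
\begin{equation}\label{factor}
\Pi=a\,(W-s)\bigl(W+s-V'(z)\bigr)=\frac{a\Delta^2}{n^2}-\frac{2\rho\Delta}n.
\end{equation}
The same two formulas and \eqref{mu} show that
\[
cs-c'=\alpha+\beta-\rho\cdot\Bigl(\frac\alpha{z+1}+\frac\beta{z-1}\Bigr)=2\rho\,\mu[r_z],
\]
so $n(cW-c')=c\Delta+2n\rho\,\mu[r_z]$. Thus \eqref{Ar} becomes the exact identity
\begin{equation}\label{key}
A[r_z]=-2n\rho\,X_{r_z}+a\Delta^2+c\Delta.
\end{equation}

\section{Proof of Lemma~\ref{lem:res}}\label{sec:res}

Let $|z|\le L$. Then $|W|\le1/\eta$, and $|a(x)r_z(x)|\le C/\eta$ for $x\in\I$. Indeed, $a(x)$ is bounded on $\I$ for GUE and JUE, while $a(x)r_z(x)=(1+z)r_z(x)-1$ for LUE. Consequently,
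\[
|cW-c'|\le \frac C\eta,\qquad |\partial_j\Pi|=\frac2n\,|aW-b|\,|r_z(\lambda_j)|^2\le\frac C{n\eta^3}.
\]
Put $Y=n(\E|\Pi|^2)^{1/2}$, which is finite. Apply \eqref{loop} with $u=r_z$ and $G=\overline\Pi$. By \eqref{Ar} and the Cauchy--Schwarz inequality,
\[
Y^2=-\E\Bigl[\sum_ja(\lambda_j)r_z(\lambda_j)\,\partial_j\overline\Pi\Bigr]-n\,\E\bigl[(cW-c')\overline\Pi\,\bigr]\le\frac C{\eta^4}+\frac{CY}\eta.
\]
As $\eta\le L$, it follows that $Y\le C\eta^{-2}$.

Now $V'(z)$ is $4z$, $2$, or $0$. Each of $W$, $s$, and $-V'(z)$ therefore has imaginary part that is zero or opposite in sign to $\im z$. This gives
\[
|W+s-V'(z)|\ge|\im s|=\int\frac{\eta\,\varkappa(dx)}{|z-x|^2}\ge\frac\eta{(L+1)^2}.
\]
Moreover $|a|\ge\eta/C$, since $|z\pm1|\ge\eta$ and one of $|z\pm1|$ is at least $1$. By \eqref{factor}, $|\Delta|\le Cn\eta^{-2}|\Pi|$ for every $\lambda$. Hence $\E|\Delta|^2\le C\eta^{-4}Y^2\le C\eta^{-8}$.\qed

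\section{Proof of Lemma~\ref{lem:stein}}\label{sec:stein}

\subsection{Superposition of resolvents}
We recall the Helffer--Sj\"ostrand representation. Let $\phi\in C_c^{m+1}(\R)$, and let $\tau\in C_c^\infty(\R)$ equal $1$ near $0$. Set
\[
\tilde\phi(x+iy)=\tau(y)\sum_{l=0}^m\phi^{(l)}(x)\frac{(iy)^l}{l!},\qquad \theta_\phi=-\frac1{2\pi}(\partial_x+i\partial_y)\tilde\phi.
\]
The function $\theta_\phi$ is continuous and compactly supported. For small $y$ the sum telescopes and leaves $\theta_\phi=-\phi^{(m+1)}(x)(iy)^m/(2\pi\,m!)$. Together with the Cauchy--Pompeiu formula for $\tilde\phi\in C^1_c(\C)$, this gives
\begin{equation}\label{HS}
\phi(x)=\int_\C r_z(x)\,\theta_\phi(z)\,d^2z\quad(x\in\R),\qquad |\theta_\phi(z)|\le C\eta^m,
\end{equation}
where $d^2z$ is the area measure.

Apply this to $f$ with $m=9$, and define
\begin{equation}\label{u}
u(x)=\int Df(x,y)\,\sigma(dy)=\int_\C r_z(x)\,\frac{\theta_f(z)}{\rho(z)}\,d^2z.
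\end{equation}
The two expressions agree by \eqref{HS}, \eqref{stieltjes}, and $Dr_z(x,y)=r_z(x)r_z(y)$. Since $Df(x,y)=\int_0^1f'(tx+(1-t)y)\,dt$, the function $u$ is real, of class $C^9$, and bounded together with its derivatives. Since $|\rho(z)|\ge\eta$, the last integral in \eqref{u} may be differentiated under the integral sign.

Both $A[\,\cdot\,]$ and $f\mapsto X_f$ are linear. Multiplying \eqref{key} by $\theta_f/\rho$ and integrating, we obtain
\begin{equation}\label{Au}
A[u]=-2nX_f+R,\qquad R=\int_\C\bigl(a(z)\Delta(z)^2+c(z)\Delta(z)\bigr)\frac{\theta_f(z)}{\rho(z)}\,d^2z.
\end{equation}
As $|\theta_f/\rho|\le C\eta^8$, Lemma~\ref{lem:res} shows that $\E|R|\le C$.

\subsection{The variance and the Stein identity}
Put $w=auf'$, a function in $C_c^9(\R)$. Formula \eqref{HS} with $m=4$ and Lemma~\ref{lem:res} give
\[
\E|\nu[w]|\le\int_\C\E|\Delta(z)|\,|\theta_w(z)|\,d^2z\le C.
\]

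Next we compute $\varkappa[w]$. The transform $H\phi(x)=\vp\int\phi(y)(x-y)^{-1}dy$ satisfies $\int\phi\,H\psi=-\int\psi\,H\phi$ for $\phi\in L^{3/2}(\R)$ and $\psi\in L^3(\R)$; see \cite[Chapter~V]{Tit}. Take $\phi=f/\sqrt{1-x^2}$ and $\psi=f'\sqrt{1-x^2}$, both extended by zero outside $(-1,1)$. For $|y|<1$ we have $\vp\int(x-y)^{-1}\sigma(dx)=0$, and so $-H\phi(y)=\pi u(y)$. By \eqref{K} and \eqref{alg},
\[
2K[f]=\frac1\pi\int_{-1}^1u(y)f'(y)\sqrt{1-y^2}\,dy=\varkappa[w].
\]

Finally, apply \eqref{loop} to the function \eqref{u} and to $G=g(X_f)$, for which $\partial_jG=g'(X_f)f'(\lambda_j)$. In view of \eqref{Au},
\[
\E\bigl[(2nX_f-R)\,g(X_f)\bigr]=\E\Bigl[g'(X_f)\sum_jw(\lambda_j)\Bigr]=\E\bigl[g'(X_f)\bigl(2nK[f]+\nu[w]\bigr)\bigr].
\]
Equivalently,
\[
\E\bigl[X_f\,g(X_f)-K[f]\,g'(X_f)\bigr]=\frac1{2n}\,\E\bigl[R\,g(X_f)+\nu[w]\,g'(X_f)\bigr],
\]
and \eqref{stein} follows from the bounds on $\E|R|$ and $\E|\nu[w]|$.\qed

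\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

Suppose first that $f\in C_c^{10}(\R)$. After dividing $f$ by $\sqrt{K[f]}$ we may assume that $K[f]=1$, so that $S_{f,n}=X_f$. We use Stein's classical argument (see \cite[Chapter~2]{CGS}). Given a continuous $h\colon\R\to[0,1]$, put $h_0=h-\int h\,d\mathcal N$ and
\[
g(x)=e^{x^2/2}\int_{-\infty}^xh_0(t)e^{-t^2/2}\,dt=-e^{x^2/2}\int_x^{\infty}h_0(t)e^{-t^2/2}\,dt.
\]
Then $g'(x)-xg(x)=h_0(x)$, and since $|h_0|\le1$,
\[
|g(x)|\le e^{x^2/2}\int_{|x|}^\infty e^{-t^2/2}\,dt\le\min\bigl\{\sqrt{\pi/2},\,1/|x|\bigr\}.
\]
Thus $\|g\|\le2$ and $\|g'\|\le2$, and Lemma~\ref{lem:stein} yields
\[
\Bigl|\E h(S_{f,n})-\int h\,d\mathcal N\Bigr|=\bigl|\E\bigl[g'(X_f)-X_f\,g(X_f)\bigr]\bigr|\le\frac Cn
\]
with $C$ independent of $h$. Such functions $h$ approximate the indicator of any Borel set in $L^1$ of the sum of the two laws. This proves \eqref{tv} in the present case.

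For a general $f$, choose $f_0\in C_c^{10}(\R)$ equal to $f$ on $\I\cap[-1-\delta,1+\delta]$. The functionals $\varkappa$, $\mu$, and $K$ take the same values at $f$ and $f_0$. Hence $S_{f,n}=S_{f_0,n}$ unless $\max_j|\lambda_j|>1+\delta$, and by Corollary~\ref{cor} this event has probability at most $C/n$. So \eqref{tv} for $f_0$ implies \eqref{tv} for $f$. Taking $B=(-\infty,x]$ gives \eqref{ks}.\qed

\end{document}
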